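\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title[Strongly regular graphs and 2-transitive two-graphs]{Strongly regular graphs with the parameters of doubly transitive two-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular two-graph allows two parameter sets for the strongly regular graphs in its switching class. We determine which of them occur for every finite two-graph with a $2$-transitive automorphism group, apart from the unitary two-graphs with $q\equiv1\pmod4$. No symmetry of the graph is assumed. We also settle a problem left open by Bailey, Nagy and Smaldore: every parameter set allowed by a symplectic two-graph is realized by a strongly regular graph, except $(28,9,0,4)$. This gives a new infinite family, starting with an $srg(496,231,102,112)$, whose members cannot lie in the symplectic switching class. The construction extends to an asymptotic existence theorem for strongly regular graphs with the parameters of Steiner two-graphs.
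\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A graph on $v$ vertices is \textit{strongly regular}, or an $srg(v,k,\lambda,\mu)$, if it has valency $k$ and the number of common neighbours of two distinct vertices is $\lambda$ or $\mu$ according as they are adjacent or not. Our general reference is \cite{BvM}.

The \textit{two-graph} of a graph is the collection of vertex triples that span an odd number of edges. The graphs with a given two-graph form its \textit{switching class}. A two-graph is \textit{regular} if all pairs of vertices lie in equally many triples. In that case every regular graph in the switching class is strongly regular, and there are only two candidates for its valency. Each candidate determines $\lambda$ and $\mu$. Counting does not tell us whether a candidate occurs.

The most symmetric regular two-graphs are those with a $2$-transitive automorphism group. By Taylor's classification \cite{Taylor1992}, the nontrivial finite ones are, up to complementation, of the following types:
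\begin{enumerate}[1)]
\item \textbf{Affine polar type}, on $2^{2m}$ vertices, $m\geq2$;
\item \textbf{Symplectic type} $\T^\pm$, on $2^{2m-1}\pm2^{m-1}$ vertices, $m\geq3$;
\item \textbf{Linear type}, on $q+1$ vertices, $q\equiv1\pmod4$ a prime power;
\item \textbf{Unitary type}, on $q^3+1$ vertices, $q\geq5$ an odd prime power;
\item \textbf{Ree type}, on $q^3+1$ vertices, $q=3^{2e+1}$, $e\geq1$;
\item \textbf{Sporadic type}, on $176$ or $276$ vertices, with group $HS$ or $Co_3$.
\end{enumerate}
Bailey, Nagy and Smaldore \cite{BNS} classified the strongly regular graphs in these switching classes whose automorphism group is a transitive maximal subgroup of the group of the two-graph. We make no assumption on automorphisms and ask which parameters occur.

\begin{thm}\label{thm:main}
Let $\T$ be a finite nontrivial two-graph with a $2$-transitive automorphism group. Up to complementation, the valencies of the strongly regular graphs in the switching class of $\T$ are as in Table~\ref{tab:main}. This determines them in all cases except the unitary type with $q\equiv1\pmod4$.
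\end{thm}

\begin{table}[ht]
\centering
\caption{Valencies in the switching classes of $2$-transitive two-graphs}
\label{tab:main}
\small
\begin{tabular}{@{}llll@{}}
Type & Candidate valency & Occurs & Reference\\ \hline\hline
Affine polar & $2^{2m-1}\pm2^{m-1}-1$ & both, always & Section \ref{sec:known}\\ \hline
Symplectic $\T^+$ & $2^{2m-2}-1$ & always & Section \ref{sec:known}\\
 & $2^{2m-2}+3\cdot2^{m-2}-1$ & always & Prop.~\ref{pr:plus}\\ \hline
Symplectic $\T^-$ & $2^{2m-2}-1$ & always & Section \ref{sec:known}\\
 & $2^{2m-2}-3\cdot2^{m-2}-1$ & if and only if $m$ is even & Prop.~\ref{pr:minus}\\ \hline
Linear & $(q\pm\sqrt q)/2$ & both if $q$ is a square, else neither & Section \ref{sec:known}\\ \hline
Unitary & $q(q^2+1)/2$ & always & Prop.~\ref{pr:first}\\
 & $q^2(q-1)/2$ & never if $q\equiv3\pmod4$ & Prop.~\ref{pr:second}\\
 & & yes if $q=4a^2+1$ is prime & Cor.~\ref{cor:goethals}\\ \hline
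Ree & $q(q^2+1)/2$ & always & Prop.~\ref{pr:first}\\
 & $q^2(q-1)/2$ & never & Prop.~\ref{pr:second}\\ \hline
$HS$ & $70$, $90$ & both & Section \ref{sec:known}\\ \hline
$Co_3$ & $140$, $110$ & only $140$ & Section \ref{sec:known}\\ \hline\hline
\end{tabular}
\end{table}

We do not resolve the remaining unitary case. We show that it is equivalent to a problem on hemisystems of the Hermitian surface. The hemisystems of \cite{KNS,PLS} then give graphs for the primes $q=4a^2+1$. The first of these is the Goethals graph on $126$ vertices, and the next has parameters $(4914,2312,1015,1152)$.

The second candidate for $\T^\pm$ has parameters
\begin{equation}\label{eq:symp}
\begin{aligned}
v&=2^{2m-1}\pm2^{m-1}, & k&=2^{2m-2}\pm3\cdot2^{m-2}-1,\\
\lambda&=2^{2m-3}\pm3\cdot2^{m-2}-2, & \mu&=2^{2m-3}\pm2^{m-1}.
\end{aligned}
\end{equation}
For even $m$ these belong to the polar graphs $NO^\pm_{m+1}(4)$. For odd $m$, the existence of any strongly regular graph with these parameters is left open in \cite[Section 7.1]{BNS}. With the minus sign, Theorem~\ref{thm:main} excludes the symplectic switching class, and for $m=3$ there is no such graph at all. Nevertheless, this is the only failure.

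\begin{thm}\label{thm:symp}
Let $m\geq3$. A strongly regular graph with parameters \eqref{eq:symp} exists for each choice of sign, with the single exception of $(28,9,0,4)$.
\end{thm}

To our knowledge, no graph with the minus sign was known for any odd $m$. The first two have parameters $(496,231,102,112)$ and $(8128,3999,1950,1984)$. They are the case $t=3$, $h=2^{m-1}$ of the parameter family
\begin{equation}\label{eq:steiner}
\begin{aligned}
v&=h\bigl((t-1)h-t+2\bigr), & k&=\tfrac12(h-2)\bigl((t-1)h+1\bigr),\\
\lambda&=\mu-\tfrac12(t-2)h-2, & \mu&=\tfrac14(t-1)h(h-2).
\end{aligned}
\end{equation}
This is one of the two candidates for the two-graphs that Goethals and Seidel \cite{GS1970} built from a Steiner system with block size $t$ and a Hadamard matrix of order $h$. These two-graphs are also known as real Steiner equiangular tight frames \cite{FMT}. Integrality of the multiplicities requires $t\mid(h-1)(h-2)$. Fickus, Jasper, Mixon, Peterson and Watson \cite{FJMPW} realize \eqref{eq:steiner} when the Steiner system has a parallel class, which forces $t\mid h-2$. When $h\equiv1\pmod t$, no two-graph of the Goethals--Seidel construction contains such a graph (see the end of Section~\ref{sec:cells}). We construct different two-graphs, and show that the integrality condition is the only one in the following ranges. A \textit{Hadamard order} is the order of a real Hadamard matrix.

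\begin{thm}\label{thm:steiner}
\begin{enumerate}[(i)]
\item Let $t=3$ and $h=8g$, where $g\equiv2\pmod3$ is a Hadamard order. Then a strongly regular graph with parameters \eqref{eq:steiner} exists.
\item Let $t\geq3$, and let $j$ be least with $4^j\geq4t$. For every sufficiently large Hadamard order $g$, a strongly regular graph with parameters \eqref{eq:steiner} and $h=2^{j+1}g$ exists if and only if $t\mid(h-1)(h-2)$. In particular, this holds whenever $h$ is a sufficiently large power of $2$.
\end{enumerate}
\end{thm}

Section~\ref{sec:prelim} collects the cited results, and Section~\ref{sec:known} lists the known entries of Table~\ref{tab:main}. Section~\ref{sec:symplectic} treats the symplectic type, and Section~\ref{sec:unitary} the unitary and Ree types. In Section~\ref{sec:cells} we build regular two-graphs from root systems and mutually unbiased bases. Section~\ref{sec:new} uses them to construct the new graphs and completes the proofs. No computer calculation is used.

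\section{Preliminaries}\label{sec:prelim}

\subsection{Seidel matrices}
A graph with adjacency matrix $A$ has \textit{Seidel matrix} $S=J-I-2A$. The Seidel matrices of its switching class are the matrices $DSD$ with $D$ diagonal with entries $\pm1$. The two-graph is regular if and only if $S$ has exactly two eigenvalues. A \textit{sign vector} is a vector with all entries $\pm1$.

\begin{res}[see {\cite[Section 10.3]{BH}}]\label{res:seidel}
Let $S$ be a Seidel matrix of a nontrivial regular two-graph on $v$ vertices, with eigenvalues $\theta,\theta'$. Every regular graph in the switching class is strongly regular, and its valency is $(v-1-\theta)/2$ or $(v-1-\theta')/2$. The valency $k=(v-1-\theta)/2$ occurs if and only if $Sf=\theta f$ for some sign vector $f$. The graph then has restricted eigenvalues $r=-(1+\theta)/2$ and $r'=-(1+\theta')/2$, and
\[\mu=k+rr',\qquad \lambda=\mu+r+r'.\]
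\end{res}

\subsection{The unitary and Ree groups}\label{sec:groups}
Let $\T$ be of unitary or Ree type. Of the two complementary two-graphs we take the one with Seidel eigenvalues $-q$ and $q^2$; see \cite{Taylor1977}. The eigenvalue $q^2$ has multiplicity $q^2-q+1$.

Fix a vertex $\infty$. Its stabilizer $G_\infty$ has a normal subgroup $U$ of order $q^3$ that is regular on the other vertices. In the unitary case $U$ is a Heisenberg group, and for the Ree case see \cite{DW}. In both cases the standard coordinates show the following.
\begin{enumerate}[(U1)]
\item The centre $Z$ of $U$ lies in an abelian normal subgroup $U_0$ of $U$ with $[U,U_0]\leq Z$. The groups $U/U_0$, $U_0/Z$ and $Z$ can be identified with $(\F_q,+)$ so that the commutator map $U/U_0\times U_0/Z\to Z$ is field multiplication.
\item $G_\infty$ induces on $Z$ the multiplication by every element of $\F_q^*$.
\end{enumerate}
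The next lemma is the usual argument of Landazuri and Seitz \cite{LS}.

\begin{lem}\label{lm:LS}
Let $W$ be a finite-dimensional $G_\infty$-module over a field whose characteristic does not divide $q$. If $Z$ acts nontrivially on $W$, then its fixed space has codimension at least $q(q-1)$.
\end{lem}
\begin{proof}
Extend the field so that $W$ is a sum of eigenspaces for $U_0$. A nontrivial character $\psi$ of $Z$ has $q$ extensions to $U_0$. Conjugation by $u\in U$ multiplies an extension by the character $x\mapsto\psi([u,x])$ of $U_0/Z$, and by (U1) all $q$ characters of $U_0/Z$ arise in this way. So the $\psi$-eigenspace has dimension divisible by $q$. By (U2), the eigenspaces of the $q-1$ nontrivial characters of $Z$ all have the same dimension.
\end{proof}

\subsection{Unbiased bases and clique decompositions}
A unit vector of $\R^{N}$ is \textit{unbiased} to an orthonormal basis if all its coordinates in that basis are $\pm N^{-1/2}$. Two bases are unbiased if every vector of one is unbiased to the other.

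\begin{res}[Kerdock sets, see \cite{CCKS}]\label{res:kerdock}
For $j\geq1$ there are $2^{2j-1}$ quadratic forms $Q$ on $\F_2^{2j}$ whose polar forms have pairwise nondegenerate differences. For each of them, the functions $2^{-j}(-1)^{Q+\ell}$ with $\ell$ linear form an orthonormal basis $B_Q$ of $\R^{\F_2^{2j}}$. These bases are pairwise unbiased.
\end{res}

\begin{res}[a special case of \cite{CHR}]\label{res:CHR}
Let $u\geq12$ be even. Partition a set of $3u+31$ points into $u$ groups of size $3$ and one group of size $31$. Then the pairs of points from different groups can be partitioned into triangles.
\end{res}

\begin{res}[\cite{BKLO}]\label{res:BKLO}
For every $t$ there are $\epsilon>0$ and $n_0$ with the following property. Let a graph on $n\geq n_0$ vertices have minimum degree at least $(1-\epsilon)n$. If all its degrees are divisible by $t-1$ and its number of edges is divisible by $\binom t2$, then its edge set can be partitioned into $t$-cliques.
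\end{res}

\section{Known graphs in Table \ref{tab:main}}\label{sec:known}

\subsection{Infinite families}
The two candidates of affine polar type are realized by the graphs $VO^\pm_{2m}(2)$. The switching class of $\T^\pm$ contains $NO^\mp_{2m}(2)$, of valency $2^{2m-2}-1$. For these facts see \cite[Section 3]{BNS}. When $m$ is even it also contains $NO^\pm_{m+1}(4)$, by Nagy and Smaldore \cite{NS}.

In linear type the candidates are irrational unless $q$ is a square. If $q$ is a square, both are obtained from the Paley graph plus an isolated vertex by switching with respect to a union of parallel lines \cite[Section 6.1]{BNS}.

\subsection{Sporadic two-graphs}
The switching class of the Higman--Sims two-graph contains the $M_{22}$-invariant $srg(176,70,18,34)$ \cite[Section 3]{BNS}. It also contains an $srg(176,90,38,54)$, which Haemers obtained by switching with respect to $18$ disjoint $5$-cliques of the descendant; see \cite{BvL}.

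The switching class of the two-graph on $276$ vertices contains an $srg(276,140,58,84)$; see \cite{GS1975,BvM}. An $srg(276,110,28,54)$ would have an eigenvalue of multiplicity $22$. This violates the absolute bound $v\leq f(f+3)/2$ for a restricted multiplicity $f$.

\section{Symplectic type two-graphs and their graphs}\label{sec:symplectic}

Write the vectors of $\F_2^{2m}$ as pairs $(x,\xi)$ with $x,\xi\in\F_2^m$, and put
\[\langle(x,\xi),(x',\xi')\rangle=x\cdot\xi'+x'\cdot\xi .\]
For $\varepsilon=\pm1$, the vertex set of $\T^\varepsilon$ is
\[X^\varepsilon=\{(x,\xi)\mid(-1)^{x\cdot\xi}=\varepsilon\},\]
and $\T^\varepsilon$ is the two-graph of the orthogonality graph on $X^\varepsilon$. (The set $X^+$ is a translate of the set of nonsingular vectors of an elliptic form with the same polar form, and translation preserves the two-graph. So this agrees with the model in \cite{BNS}.) Let $k_2^\varepsilon$ be the valency in \eqref{eq:symp}.

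\begin{lem}\label{lm:fourier}
The switching class of $\T^\varepsilon$ contains a graph of valency $k_2^\varepsilon$ if and only if there is a function $f$ on $\F_2^{2m}$, equal to $\pm1$ on $X^\varepsilon$ and to $0$ elsewhere, such that
\[\varphi(x,y)=\sum_{\xi}f(x,\xi)(-1)^{\xi\cdot y}\]
satisfies $\varphi(y,x)=\varepsilon\varphi(x,y)$. For any $f$ supported on $X^\varepsilon$ we have $\varphi(x,x+y)=\varepsilon\varphi(x,y)$.
\end{lem}
\begin{proof}
The last claim is clear. Let $F$ be the matrix $((-1)^{\langle a,b\rangle})$ indexed by $\F_2^{2m}$, and let $F_X$ be its restriction to $X^\varepsilon$. The orthogonality graph has Seidel matrix $I-F_X$, and $v-1-2k_2^\varepsilon=1-\varepsilon2^m$. By Result~\ref{res:seidel} we need a sign vector $f$ on $X^\varepsilon$ with $F_Xf=\varepsilon2^mf$.

Extend $f$ by zero. Since $\|Ff\|=2^m\|f\|$, the condition is equivalent to $Ff=\varepsilon2^mf$. We have
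\[(Ff)(x,\xi)=\sum_{x'}\varphi(x',x)(-1)^{x'\cdot\xi},\]
so the transform of $Ff$ in the variable $\xi$ is $2^m\varphi(y,x)$. This transform is invertible, and the lemma follows.
\end{proof}

\begin{prop}\label{pr:minus}
If $m$ is odd, the switching class of $\T^-$ contains no graph of valency $k_2^-$.
\end{prop}
\begin{proof}
Suppose that $f$ and $\varphi$ are as in Lemma~\ref{lm:fourier}, with $\varepsilon=-1$. Then $\varphi$ has integer values and is invariant under the map $(x,y)\mapsto(y,x+y)$ of order $3$. The only fixed point of this map is $(0,0)$, where $\varphi$ vanishes by antisymmetry. Hence $3$ divides
\[\sum_{x,y}\varphi(x,y)^2=2^m|X^-|=2^{2m-1}(2^m-1),\]
and $m$ is even.
\end{proof}

For the plus sign we adapt the use of parallel classes in \cite{FJMP}. A partial spread with four holes takes the place of the parallel class.

\begin{prop}\label{pr:plus}
If $m\geq3$ is odd, the switching class of $\T^+$ contains a graph of valency $k_2^+$.
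\end{prop}
\begin{proof}
Call a set $\{x,y,x+y\}$ of three nonzero vectors a line. It is well known that $\F_2^m\setminus\{0\}$ can be partitioned into lines and one $4$-set $C$ with sum zero. For $m=3$, take a line and its complement. For $m\geq5$, write $\F_2^m=\F_{2^{m-2}}\times\F_2^2$, fix $\omega\in\F_{2^{m-2}}\setminus\F_2$, and use induction together with the lines
\[\{(z,e_1),\ (\omega z,e_2),\ (z+\omega z,e_1+e_2)\},\qquad z\in\F_{2^{m-2}}.\]

Choose $\sigma:C\to\{\pm1\}$ with $\prod_{c\in C}\sigma(c)=-1$. Put $\psi(x,y)=1$ if $x\neq y$ lie on a common line of the partition. Put $\psi(c,0)=\psi(0,c)=\psi(c,c)=\sigma(c)$ for $c\in C$, and $\psi=0$ otherwise. Define
\[f(x,\xi)=\frac12\sum_y\psi(x,y)(-1)^{\xi\cdot y}.\]
Then $\varphi=2^{m-1}\psi$ is symmetric.

If $x\neq0$, then $\psi(x,\cdot)$ takes one value $\pm1$ on a coset $\{y,x+y\}$ and vanishes elsewhere. So $f(x,\xi)=\pm1$ when $x\cdot\xi=0$, and $f(x,\xi)=0$ otherwise. Finally, $2f(0,\xi)$ is a sum of four signs with product $-1$, so $f(0,\xi)=\pm1$. Now apply Lemma~\ref{lm:fourier}.
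\end{proof}

\section{Unitary and Ree type two-graphs and their graphs}\label{sec:unitary}

We keep the notation of Section~\ref{sec:groups}. Let $V$ be the vertex set and $V'=V\setminus\{\infty\}$. In the first two subsections, $S$ is the Seidel matrix with $S_{\infty x}=1$ for all $x\in V'$. It commutes with the permutation matrices of $G_\infty$ and satisfies
\begin{equation}\label{eq:S2}
S^2=(q^2-q)S+q^3I.
\end{equation}
The eigenvalues $-q$ and $q^2$ correspond to the valencies $q(q^2+1)/2$ and $q^2(q-1)/2$, respectively.

\subsection{The first valency}
In the unitary case the next statement is due to Taylor; see \cite{Taylor1977,BvM}. We give a proof that covers both types.

\begin{prop}\label{pr:first}
The switching class of $\T$ contains a graph of valency $q(q^2+1)/2$.
\end{prop}
\begin{proof}
The $q^2$-eigenspace $E$ is spanned by the columns of $S+qI$. These columns are distinct, so $Z$ acts nontrivially on $E$. As $\dim E=q^2-q+1$, Lemma~\ref{lm:LS} shows that the fixed space of $Z$ in $E$ is spanned by the column $c=(q,1,\ldots,1)^\tp$ at $\infty$.

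Let $f$ be $1$ on $(q^2+1)/2$ of the $q^2$ orbits of $Z$ on $V'$. Let it be $-1$ on the other orbits and at $\infty$. The projection of $f$ to $E$ is fixed by $Z$, and $f\cdot c=-q+q=0$. So the projection is zero, and $Sf=-qf$.
\end{proof}

\subsection{Nonexistence of the second valency}
Every Ree two-graph has $q\equiv3\pmod4$, so the following result applies to all of them.

\begin{prop}\label{pr:second}
If $q\equiv3\pmod4$, the switching class of $\T$ contains no graph of valency $q^2(q-1)/2$.
\end{prop}
\begin{proof}
Let $S'$ be the restriction of $S$ to $V'$, and put
\[M=\tfrac12\bigl(q(S'+qI)-J\bigr).\]
This is $q/2$ times the Schur complement of the $(\infty,\infty)$-entry in $S+qI$. It is therefore positive semidefinite of rank $q^2-q$. Its diagonal entries are equal to $(q^2-1)/2$, which is even. For $x\neq y$, the entry $M_{xy}$ is the odd integer $(q-1)/2$ if $S_{xy}=1$, and the even integer $-(q+1)/2$ if $S_{xy}=-1$. Thus $M$ is the Gram matrix of a generating set $(z_x)_{x\in V'}$ of an even lattice $\Lambda$ of rank $q^2-q$.

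We claim that $\det\Lambda$ is odd. If two columns $x\neq y$ of $M$ were congruent modulo $2$, then the columns $x$ and $y$ of $S$ would agree outside $\{x,y\}$. This would give $(S^2)_{xy}=q^3-1$, contrary to \eqref{eq:S2}. So $Z$ acts nontrivially on the column space of $M$ over $\F_2$. By Lemma~\ref{lm:LS}, the $2$-rank of $M$ is at least $q^2-q$. Now $M=P^\tp M_0P$, where $M_0$ is the Gram matrix of a basis of $\Lambda$ and $P$ is integral. Hence $M_0$ is invertible modulo $2$, as claimed.

Suppose that $Sf=q^2f$ for a sign vector $f$ with $f(\infty)=1$, and let $f'$ be its restriction to $V'$. Then $\mathbf1^\tp f'=q^2$ and $S'f'=q^2f'-\mathbf1$, so
\[Mf'=\tfrac12(q^2+q)(qf'-\mathbf1).\]
Put $w=(q^2+q)^{-1}\sum_{x\in V'}f(x)z_x$. Then $\langle w,z_x\rangle=(qf(x)-1)/2$ is an integer for every $x$, so $w$ lies in the dual lattice. Moreover,
\[\langle w,w\rangle=\frac{q^4-q^2}{2(q^2+q)}=\frac{q(q-1)}2\]
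is odd. Thus $(\det\Lambda)w$ is a vector of odd norm in the even lattice $\Lambda$, a contradiction.
\end{proof}

\subsection{The unitary case and hemisystems}
A \textit{hemisystem} of the Hermitian surface $H(3,q^2)$ is a set of its lines that contains exactly half of the $q+1$ lines through each point. The passage between the unitary two-graph and a spread of the dual quadrangle, used below, also appears in \cite{Godsil,Polyphase}.

\begin{prop}\label{pr:hemi}
The switching class of the unitary two-graph contains a graph of valency $q^2(q-1)/2$ if and only if $H(3,q^2)$ has a hemisystem invariant under a group of $(q+1)/2$ homologies whose common axis is a nontangent plane.
\end{prop}
\begin{proof}
Let $H$ be a nondegenerate Hermitian form on $\F_{q^2}^3$, and let $\chi$ be the quadratic character of $\F_{q^2}$. It is trivial on $\F_q^*$. Over $\F_q$, the form $H(x,x)$ defines the quadric $Q^-(5,q)$, which is the dual of $H(3,q^2)$ as a generalized quadrangle \cite{PT}. The isotropic $\F_{q^2}$-points form a spread of the quadric, dual to a nontangent plane section of the surface. The group $\F_{q^2}^*/\F_q^*$ fixes each spread line, and corresponds to the $q+1$ homologies with that plane as axis.

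The nonzero elements of $\F_{q^2}$ with trace zero over $\F_q$ all have the same character value, say $-\eta$. Let $\mathcal F$ be the space of real functions on the points of the quadric with $f(\alpha x)=\chi(\alpha)f(x)$ for $\alpha\in\F_{q^2}^*$. On $\mathcal F$ define
\[(Sf)(x)=\eta\sum_y\chi(H(x,y))f(y),\]
where $y$ runs over representatives of the spread lines not containing $x$. Choosing one point on each spread line turns $S$ into a Seidel matrix. By Taylor's construction \cite{Taylor1977}, it belongs to the unitary two-graph or its complement.

Let $N$ be the line-point incidence matrix of the quadric, and let $f\in\mathcal F$. Then $Nf$ vanishes on the spread lines. The other $q^2$ lines through $x$ contain, between them, exactly one point $y$ of each spread line not containing $x$. For these points $H(x,y)$ has trace zero, so $\eta\chi(H(x,y))=-1$. Hence
\[N^\tp Nf=q^2f-Sf.\]
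On functions with sum zero, $N^\tp N$ has eigenvalues $0$ and $q^2+q$, because the quadrangle has order $(q,q^2)$. So $S$ has eigenvalues $q^2$ and $-q$, and $Sf=q^2f$ if and only if $Nf=0$.

For a sign vector $f\in\mathcal F$, the equation $Nf=0$ says that $\{f=1\}$ contains half of each line. This set is invariant under the subgroup of index $2$ in $\F_{q^2}^*/\F_q^*$. Conversely, an invariant set containing half of each line meets every spread line in one of its two orbits, and so it comes from a sign vector in $\mathcal F$.
\end{proof}

\begin{cor}\label{cor:goethals}
Let $q=4a^2+1$ be prime. The switching class of the unitary two-graph contains a strongly regular graph with parameters
\[\bigl(q^3+1,\ \tfrac12q^2(q-1),\ \tfrac14(q-3)(q^2+1),\ \tfrac14(q-1)(q^2-1)\bigr).\]
\end{cor}
\begin{proof}
Korchm\'aros, Nagy and Speziali \cite{KNS} (for even $a$) and Pallozzi Lavorante and Smaldore \cite{PLS} (for odd $a$) constructed a hemisystem of $H(3,q^2)$ invariant under $PSL(2,q)\times C_{(q+1)/2}$. The cyclic factor fixes a nontangent plane pointwise \cite[Lemma 5.7]{KNS}. Apply Proposition~\ref{pr:hemi} and Result~\ref{res:seidel}.
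\end{proof}

In the other direction, Propositions~\ref{pr:second} and \ref{pr:hemi} show that no hemisystem admits such a group of homologies when $q\equiv3\pmod4$.

\section{Regular two-graphs from cells}\label{sec:cells}

The Goethals--Seidel construction starts from a partition of a complete graph into $t$-cliques. We allow some larger pieces. The way in which these pieces are attached to a Kronecker product of Hadamard matrices follows an idea of Fickus and Jasper \cite{FJ}.

\begin{defn}\label{def:cell}
A \textit{$(t,s)$-cell} on a graph $\Sigma$ is a family of vectors $y_{p,i}$, for $p\in V(\Sigma)$ and $1\leq i\leq s$, in a Euclidean space $W$, such that:
\begin{enumerate}[(C1)]
\item $\langle y_{p,i},y_{p,i'}\rangle=s\,\delta_{ii'}$;
\item for $p\neq p'$, the product $\langle y_{p,i},y_{p',i'}\rangle$ is $\pm1$ if $p$ and $p'$ are adjacent, and $0$ otherwise;
\item $\sum_{p,i}y_{p,i}y_{p,i}^\tp=ts\,I_W$.
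\end{enumerate}
A set $C\subseteq V(\Sigma)$ is \textit{covered} if there is $w\in W$ such that, for all $i$, the product $\langle w,y_{p,i}\rangle$ is $\pm1$ for $p\in C$ and $0$ for $p\notin C$.
\end{defn}

Evaluating (C3) at $y_{p,i}$ gives $ts^2=s^2+s\deg p$. So $\Sigma$ is regular of valency $(t-1)s$.

\begin{prop}\label{pr:assembly}
Let $t\geq3$, let $s$ be a power of $2$, and let $g\geq2$ be a Hadamard order. Put $h=sg$ and $n=(t-1)(h-1)+1$. Assume the following.
\begin{enumerate}[(a)]
\item The edge set of $K_n$ is partitioned into $t$-cliques and pairwise vertex-disjoint graphs $\Sigma_1,\ldots,\Sigma_c$, each of which carries a $(t,s)$-cell.
\item The vertex set of $K_n$ is partitioned into some of these cliques and covered sets $C_l\subseteq V(\Sigma_l)$, $1\leq l\leq c$.
\end{enumerate}
Then a strongly regular graph with parameters \eqref{eq:steiner} exists.
\end{prop}
\begin{proof}
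Take Hadamard matrices of orders $g$ and $s$ whose first rows are all ones, and let $\rho$ be the second row of the former. Their Kronecker product has columns indexed by the pairs $(a,i)$ with $1\leq a\leq g$ and $1\leq i\leq s$. Call the $s$ rows $\rho\otimes\tau$, with $\tau$ a row of the second factor, \textit{special}. They satisfy
\begin{equation}\label{eq:special}
\sum_{u\text{ special}}u(a,i)\,u(a',i')=s\,\rho(a)\rho(a')\delta_{ii'}.
\end{equation}

A vertex $p$ of $K_n$ that lies in no $\Sigma_l$ is in $h-1$ of the cliques. Assign the $h-1$ nonconstant rows bijectively to these cliques. A vertex $p$ of some $\Sigma_l$ is in $h-1-s$ of the cliques. Assign the nonconstant, nonspecial rows bijectively to them. In both cases write $u_{p,B}$ for the row assigned to the clique $B$ at $p$.

Form the orthogonal sum of the spaces of the cells and a space with an orthonormal basis $(e_B)$ indexed by the cliques. In it define $hn$ vectors
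\[z_{p,a,i}=\sum_{B\ni p}u_{p,B}(a,i)\,e_B+\rho(a)\,y_{p,i},\]
where $y_{p,i}=0$ if $p$ lies in no $\Sigma_l$.

By (C1) and \eqref{eq:special}, the product $\langle z_{p,a,i},z_{p,a',i'}\rangle$ is the sum of $u(a,i)u(a',i')$ over all nonconstant rows $u$. It is $h-1$ if $(a,i)=(a',i')$, and $-1$ otherwise. For $p\neq p'$, the edge $pp'$ lies in exactly one piece of the partition (a). By (C2), that piece contributes $\pm1$ to $\langle z_{p,a,i},z_{p',a',i'}\rangle$, and all other pieces contribute $0$. So the Gram matrix of the vectors is $S+(h-1)I$ for a Seidel matrix $S$.

Distinct rows are orthogonal, and a nonspecial row $u$ satisfies $\sum_au(a,i)\rho(a)=0$ for each $i$. Therefore
\[\sum_{a,i}z_{p,a,i}z_{p,a,i}^\tp=h\sum_{B\ni p}e_Be_B^\tp+g\sum_iy_{p,i}y_{p,i}^\tp .\]
By (C3), the sum of these operators over all $p$ is $thI$. Hence the Gram matrix has eigenvalues $0$ and $th$, and $S$ has eigenvalues $1-h$ and $(t-1)h+1$.

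Let $w$ be the sum of the vectors $e_B$ for the cliques in (b) and of vectors that cover $C_1,\ldots,C_c$. By (b), $f(p,a,i)=\langle w,z_{p,a,i}\rangle$ is a sign vector. It lies in the column space of the Gram matrix, so $Sf=((t-1)h+1)f$. Result~\ref{res:seidel} gives the parameters \eqref{eq:steiner}.
\end{proof}

The cells we need come from the root system $A_{2t-1}$. Call a $2$-subset of $\{1,\ldots,2t\}$ a \textit{duad}. Colour the duads with $2t-1$ colours so that intersecting duads get different colours; that is, take a $1$-factorization of $K_{2t}$. Suppose that $4^j\geq4t$. By Result~\ref{res:kerdock}, we can assign pairwise unbiased bases $B_Q$ of $\R^{4^j}$ to the colours. Write $B(\alpha)$ for the basis assigned to the duad $\alpha$.

\begin{lem}\label{lm:root}
Let $s=2^{j+1}$. Let $\Sigma$ be the graph with $2^{j-1}$ vertices over each duad, where two vertices are adjacent if their duads have exactly one common element.
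\begin{enumerate}[(i)]
\item $\Sigma$ carries a $(t,s)$-cell.
\item Let $x_1,\ldots,x_{2t}\in\R^{4^j}$. Suppose that for each duad $\alpha=\{a,b\}$, the difference $x_a-x_b$ is zero or a unit vector unbiased to $B(\alpha)$. Then the set of vertices over the duads with $x_a\neq x_b$ is covered.
\end{enumerate}
\end{lem}
\begin{proof}
For $\alpha=\{a,b\}$ with $a<b$, put $r_\alpha=e_a-e_b\in\R^{2t}$. Let $W=\mathbf1^\perp\otimes\R^{4^j}$. Split the $4^j$ vectors
\[2^{j/2}\,r_\alpha\otimes y,\qquad y\in B(\alpha),\]
into $2^{j-1}$ sets of size $s$, one for each vertex over $\alpha$. They are pairwise orthogonal and have squared norm $2^{j+1}=s$. Vectors over disjoint duads are orthogonal. Vectors over duads with one common element have inner product $\pm2^j\cdot2^{-j}=\pm1$. Finally, $\sum_\alpha r_\alpha r_\alpha^\tp$ acts as $2t$ on $\mathbf1^\perp$, which gives (C3). This proves (i).

For (ii), let $w$ be the projection of $2^{j/2}\sum_ae_a\otimes x_a$ to $W$. Its inner product with $2^{j/2}r_\alpha\otimes y$ is $2^j\langle x_a-x_b,y\rangle$. This is $0$ if $x_a=x_b$, and $\pm1$ otherwise.
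\end{proof}

Cliques alone do not suffice. If $c=0$, a sign vector $f$ with eigenvalue $(t-1)h+1$ has the form $\langle w,z_{p,a,i}\rangle$, and orthogonality of the rows shows that every $h\langle w,e_B\rangle$ is an integer. From $hn=\|f\|^2=th\|w\|^2$ we get $t\mid h^2n$. This is impossible when $h\equiv1\pmod t$, since then $n\equiv1\pmod t$.

\section{Existence results}\label{sec:new}

\subsection{A graph on 496 vertices}

\begin{lem}\label{lm:31}
Conditions (a) and (b) of Proposition~\ref{pr:assembly} can be met on $K_{31}$, with $t=3$, $s=8$ and $c=1$.
\end{lem}
\begin{proof}
Use Lemma~\ref{lm:root} with $t=3$ and $j=2$. The graph $\Sigma$ has $30$ vertices $\alpha_0,\alpha_1$, where $\alpha$ runs over the $15$ duads of $\{1,\ldots,6\}$. We abbreviate $\{1,2\}$ to $12$, and so on. Add a further vertex $\infty$.

\textbf{The covered set.} Fix independent vectors $a,b\in\F_2^4$, and let $\beta_Q$ be the polar form of $Q$. For the eight forms of Result~\ref{res:kerdock}, the functionals $\beta_Q(a,\cdot)$ are distinct. So they are all the functionals that vanish at $a$, and $\beta_Q(a,b)$ takes each value four times. The duads $16,26,36,46,56$ have five different colours. Give the colours of $16,26,36$ bases $B_Q$ with $\beta_Q(a,b)=1$, and the colours of $46,56$ bases with $\beta_Q(a,b)=0$. Put
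\[x=\delta_0,\qquad y=\tfrac12(\delta_0+\delta_a+\delta_b+\delta_{a+b}),\]
so that $x-y=\frac12(\delta_0-\delta_a-\delta_b-\delta_{a+b})$. All three are unit vectors, and $x$ is unbiased to every $B_Q$.

The four values of $(-1)^{Q+\ell}$ on $\{0,a,b,a+b\}$ have product $(-1)^{\beta_Q(a,b)}$. Four signs with product $-1$ have sum $\pm2$. Hence $y$ is unbiased to $B_Q$ when $\beta_Q(a,b)=1$, and $x-y$ is unbiased to $B_Q$ when $\beta_Q(a,b)=0$. So Lemma~\ref{lm:root}(ii) applies to
\[x_1=x_2=x_3=0,\qquad x_4=x_5=x,\qquad x_6=y.\]
It shows that the set of all vertices of $\Sigma$, except those over $12$, $13$, $23$ and $45$, is covered.

\textbf{The triangles.} The edges of $K_{31}$ outside $\Sigma$ are the edges of the $15$ triangles $L_\alpha=\{\infty,\alpha_0,\alpha_1\}$ and the edges between vertices over disjoint duads. Two disjoint duads lie in a unique \textit{syntheme}, that is, a partition of $\{1,\ldots,6\}$ into three duads. Each of the $15$ synthemes $\{\alpha,\alpha',\alpha''\}$ gives a $7$-set $L_\alpha\cup L_{\alpha'}\cup L_{\alpha''}$. On these sets we choose Fano planes as follows, using the fact that two triples with exactly one common point are lines of some Fano plane.
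\begin{enumerate}[(1)]
\item For $\{12,45,36\}$, take a Fano plane with lines $L_{45}$ and $\{12_0,12_1,45_0\}$. Keep its six lines other than $L_{45}$.
\item For $\{13,45,26\}$, take a Fano plane with lines $L_{45}$ and $\{13_0,13_1,45_1\}$. Keep its six lines other than $L_{45}$.
\item For each of the other $13$ synthemes, take a Fano plane with lines $L_\alpha$, $L_{\alpha'}$ and $L_{\alpha''}$. Keep its other four lines.
\end{enumerate}
The lines kept so far partition the edges between vertices over disjoint duads, together with the edges of $L_{12}$, $L_{36}$, $L_{13}$ and $L_{26}$. Adding the other eleven triangles $L_\alpha$ gives (a).

The nine vertices outside the covered set are partitioned by the triangles
\[\{12_0,12_1,45_0\},\qquad\{13_0,13_1,45_1\},\qquad\{\infty,23_0,23_1\}.\]
This gives (b).
\end{proof}

With $g=2$, Proposition~\ref{pr:assembly} now yields an $srg(496,231,102,112)$.

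\subsection{The infinite families}

\begin{proof}[Proof of Theorem \ref{thm:steiner}]
(i) The case $g=2$ has just been done. Otherwise $g\geq8$, and
\[n=16g-1=3u+31,\qquad u=\tfrac{16}3(g-2).\]
Here $u$ is even and at least $32$. Apply Result~\ref{res:CHR}. Use the groups of size $3$ as further triangles, and fill the group of size $31$ by Lemma~\ref{lm:31}. This gives (a). The groups of size $3$ and the partition from Lemma~\ref{lm:31} give (b).

(ii) Put $n=(t-1)(h-1)+1$, so that $n\equiv2-h\pmod t$. The Seidel matrix of a graph with parameters \eqref{eq:steiner} has trace zero and eigenvalues $1-h$ and $(t-1)h+1$. The second eigenvalue therefore has multiplicity $n(h-1)/t$. So the condition $t\mid(h-1)(h-2)$ is necessary.

Assume that it holds, and put $s=2^{j+1}$. Let $\Sigma$ be the graph of Lemma~\ref{lm:root}, which has $t(2t-1)2^{j-1}$ vertices. Taking $x_1=\delta_0$ and $x_2=\cdots=x_{2t}=0$ in that lemma gives a covered set of size $d=(2t-1)2^{j-1}$.

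Since $4\mid h$, we have $4\nmid t$. Also, $n$ is even if $t$ is even. Hence $\gcd(d,t)$ divides $n$, and there is $c$ with $0\leq c<t$ and $cd\equiv n\pmod t$. Place $c$ vertex-disjoint copies of $\Sigma$ in $K_n$. Partition the $n-cd$ vertices outside their covered sets into $t$-sets, each containing at most one vertex of the copies. This is possible for large $n$, because the number of vertices in the copies is bounded in terms of $t$.

Delete from $K_n$ the edges of the copies and the edges inside the $t$-sets. The remaining graph has minimum degree at least $n-1-(t-1)(s+1)$, and all its degrees are divisible by $t-1$. The graphs $K_n$ and $\Sigma$ have
\[\binom t2\cdot\frac{n(h-1)}t\qquad\text{and}\qquad\binom t2\cdot ds\]
edges, respectively. So the number of remaining edges is divisible by $\binom t2$. For large $g$, Result~\ref{res:BKLO} partitions them into $t$-cliques. Conditions (a) and (b) now hold, and Proposition~\ref{pr:assembly} applies.
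\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Taylor's classification and Result~\ref{res:seidel}, the candidate valencies are those of Table~\ref{tab:main}. Section~\ref{sec:known} settles the affine polar, linear and sporadic types. It also settles the first symplectic valency, and the second one for even $m$. Propositions~\ref{pr:minus} and \ref{pr:plus} treat odd $m$. The unitary and Ree entries are Propositions~\ref{pr:first} and \ref{pr:second} and Corollary~\ref{cor:goethals}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symp}]
For even $m$, the graphs $NO^\pm_{m+1}(4)$ have the required parameters. Let $m$ be odd. The plus sign is covered by Proposition~\ref{pr:plus}. For the minus sign and $m\geq5$, the Hadamard order $g=2^{m-4}$ is congruent to $2$ modulo $3$. Theorem~\ref{thm:steiner}(i) then applies with $h=2^{m-1}$, and \eqref{eq:steiner} becomes \eqref{eq:symp}. Finally, an $srg(28,9,0,4)$ would have a restricted eigenvalue of multiplicity $6$, contrary to the absolute bound.
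\end{proof}

\end{document}
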